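# Local assertions suffice: complete Hoare logic and incorrectness logic for quantum programs with short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard complete logics for quantum programs take arbitrary subspaces or operators as assertions, and these are exponentially large or infinite. Scalable analyses use tuples of local subspaces instead. For such tuples, Feng and Li proved that no sound and relatively complete Hoare or incorrectness logic exists. We show that the obstruction disappears if the tuple may mention ghost variables, one qubit of which is post-selected. For every quantum while-program, with arbitrary gates and with variables of finite or countably infinite dimension, the strongest postcondition and all strongest loop invariants then have assertions of linear size. This gives relatively complete Hoare, incorrectness and quantitative Hoare logics in which every valid triple has a derivation of polynomial size. For qubit programs, constraints on three qubits suffice, and assertions of polynomial size describe exactly the subspaces computable in non-uniform polynomial space. The post-selection, the number three and the linear size are all necessary. For classical constraints the corresponding size bound fails unless the polynomial hierarchy collapses.

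## 1 Introduction

Abstract interpretation [6] analyses a program through tractable descriptions of sets of states. For quantum circuits, Yu and Palsberg [23] proposed describing a set of states by a tuple of subspaces, each on a few qubits. The logic SAQR-QC [24] adds local observables in order to reason about probabilities. Both methods keep assertions polynomially small at the price of completeness.

Hoare logic [10] proves triples $\{a\}\,S\,\{b\}$. Its completeness depends on whether the assertion language can express intermediate conditions and loop invariants. Cook's theorem [5] takes this as a hypothesis. First-order arithmetic satisfies it, but Wand [18] found structures for which first-order Hoare logic is incomplete. For probabilistic programs, an expressive syntax was constructed in [1].

The completeness theorems for quantum Hoare logic [20, 26] avoid this issue by admitting every operator between $0$ and $I$, or every subspace, as an assertion. An invariant on $n$ qubits is then a $2^n\times2^n$ matrix, and invariant generation [22] works with matrices of that size. Unruh [17] introduced quantum ghost variables, and Ying [21] introduced a first-order assertion language. We know of no earlier language of local constraints that expresses the invariants of all quantum while-programs.

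Incorrectness logic [13] under-approximates the reachable states, and has a quantum version [19]. Feng and Li [8] related all three techniques. Their results imply that tuples of local subspaces support neither a complete Hoare logic nor a complete incorrectness logic. They left quantitative assertions for future work.

This raises the question of whether a quantum program logic can be complete while its assertions stay small and local. We show that it can. A *flagged assertion* is a tuple of local subspaces over program variables and ghost variables, with one ghost qubit marked as the flag. It describes the states that remain after we take a state satisfying the tuple, observe the flag to be $1$, and discard the ghosts. The language has no iteration or fixed-point operator. Our results are as follows.

1. **Expressiveness.** The strongest invariant at each point of a program $S$ with precondition $a$ is a flagged assertion of size $O(|a|+|S|)$. One syntactic construction works for all gates and all dimensions (Theorem 4.5). On qubits, each constraint involves at most three qubits, and the language is closed under all lattice operations, quantifiers and program modalities with linear overhead (Theorem 4.7).

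2. **Completeness with short proofs.** Hoare logic, incorrectness logic and quantitative Hoare logic are sound and relatively complete over this language, with derivations of polynomial size (Sec. 5). For the first two logics on qubits, the oracle need only decide entailment between ordinary tuples of local subspaces (Corollary 4.8).

3. **Optimality.** Completeness is lost if the flag is omitted or if constraints involve only two qubits, and the linear size cannot be improved (Theorem 6.1). Assertions of polynomial size capture non-uniform polynomial space (Theorem 6.3).

These are bounds on the size of proofs. Entailment is PSPACE-complete, and no complete system has short, efficiently checkable proofs unless NP = PSPACE.

Several ingredients come from earlier work. Naming intermediate values by local constraints is Tseitin's idea [16], and the pointer qubits of Lemma 4.3 are Feynman's clock [9]. Yu and Ying [25] compute reachable subspaces from a discounted linear system of exponential size, and Theorem 4.5 turns such a system into a small assertion. The dilation in Theorem 5.3 is of the kind studied in [14]. Claim 6.2 adapts the analysis of quantum 2-SAT in [4, 12]. Fefferman and Lin [7] showed that local Hamiltonians at exponential precision capture PSPACE.

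Sec. 2 fixes notation and Sec. 3 presents the programming language. Sec. 4 develops the assertions, and Sec. 5 the logics they induce. Sec. 6 proves optimality, and Sec. 7 concludes.

## 2 Preliminaries

### 2.1 Quantum variables

Each variable $q$ has a separable Hilbert space $\mathcal H_q$ with a fixed orthonormal basis $|0\rangle,|1\rangle,\dots$. It is a *qubit* if the dimension is two, and a *quantum integer* if the dimension is infinite. For a finite set $W$ of variables, put $\mathcal H_W=\bigotimes_{q\in W}\mathcal H_q$. Operators and subspaces are extended to further variables by tensoring with the identity or the whole space. A bar over a vector or operator denotes entrywise complex conjugation.

### 2.2 Subspaces

Subspaces are closed and are identified with their projectors. The join $\vee$ is the closed span. For a set $X\subseteq\mathcal H_V\otimes\mathcal H_G$, define
$$\exists G.X=\overline{\operatorname{span}}\{\langle g|_G\,x: x\in X,\ |g\rangle\text{ a basis vector of }\mathcal H_G\}.$$
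This is the least subspace $L\subseteq\mathcal H_V$ with $X\subseteq L\otimes\mathcal H_G$.

## 3 A quantum while-language and its flow graphs

We use the language of [8] over a set $V$ of $n$ variables, which need not be qubits:
$$\begin{aligned}S::={}&\mathbf{skip}\mid q:=|0\rangle\mid\bar q\mathrel{*{=}}U\mid\mathbf{assert}\ P[\bar q]\mid S_0;S_1\\&\mid\mathbf{if}\ P[\bar q]\ \mathbf{then}\ S_1\ \mathbf{else}\ S_0\mid\mathbf{while}\ P[\bar q]\ \mathbf{do}\ S.\end{aligned}$$
Here $U$ is unitary, $P$ is a subspace, and the list $\bar q$ has at most $k$ variables. Constants in $O(\cdot)$ depend only on $k$. The size $|S|$ is the number of commands. A *qubit program* is one whose variables are all qubits.

A *flow graph* $\mathcal G$ is a finite directed graph with an entry and an exit. Each edge $e$ carries a finite or countable family $E_{e,0},E_{e,1},\dots$ of contractions on boundedly many variables. We write $|\mathcal G|$ for the number of edges. A *path* $\pi$ chooses one operator on each edge it traverses, and $E_\pi$ is their product, with later steps on the left. For a subspace $A$, put
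$$\operatorname{post}_u(\mathcal G,A)=\bigvee_{\pi:\ \mathrm{entry}\to u}E_\pi A .$$
We omit $u$ when it is the exit.

The graph $\mathcal G;\mathcal G'$ joins the exit of $\mathcal G$ to the entry of $\mathcal G'$ by an identity edge. The graph $\mathcal G^*$ has one new node, which is both its entry and its exit, with identity edges to the old entry and from the old exit.

A program has a flow graph from a node $u$ to a node $v$, with fresh interior nodes.

- A basic command is one edge, carrying $I$, $(|0\rangle\langle i|_q)_i$, $U$ or $P$ respectively.
- A sequence passes through an intermediate node.
- A conditional has edges $P$ and $P^\perp$ from $u$ to the starts of its branches. Both branches end at $v$.
- A loop has an identity edge from $u$ to a head node. The head has an edge $P^\perp$ to $v$ and an edge $P$ to the start of the body. The body ends at the head.

We identify $S$ with its graph. Unfolding the usual semantics gives
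$$[\![S]\!](\rho)=\sum_{\pi:\ \mathrm{entry}\to\mathrm{exit}}E_\pi\rho E_\pi^\dagger .$$
Thus the output has support $\operatorname{post}(S,\operatorname{supp}\rho)$. Following [8], the Hoare triple $\{A\}S\{B\}$ is *valid* if $\operatorname{post}(S,A)\subseteq B$. The incorrectness triple $[A]S[B]$ is *valid* if $B\subseteq\operatorname{post}(S,A)$.

## 4 Local assertions v.s. linear systems

### 4.1 Flagged assertions

Constraints are written over an alphabet $\mathcal O$ of bounded operators. Each may be applied to any distinct variables of matching dimensions.

- For qubit programs, $\mathcal O$ consists of the scalars and the one-qubit matrices, and all ghosts are qubits.
- In general, $\mathcal O$ contains the scalars and one-qubit matrices over $\mathbb Q(i)$. It contains the gates, the guards and the atomic predicates used in specifications, together with their conjugates. It also contains the two-variable operators $\sum_i2^{-i-1}|00\rangle\langle ii|$. Secs. 5.2 and 5.3 add a few fixed operators involving quantum integers.

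An operator is *short* if it is given as a sum of boundedly many products of boundedly many members of $\mathcal O$. We fix the bound once, large enough for the expressions below. On qubits, every operator on boundedly many variables is short, by expansion in matrix units. For each edge $e$ of a program, the operator
$$\widehat E_e=\sum_i2^{-i-1}E_{e,i}\otimes\overline{E_{e,i}}\tag{1}$$
on two copies of the variables is short and has norm at most $1$. All flow graphs below have this property.

**Definition 4.1.** A *flagged assertion* over $V$ is a triple $a=(G,f,(P_1,\dots,P_r))$. Here $G$ is a finite set of ghost variables disjoint from $V$, the flag $f\in G$ is a qubit, and each *constraint* $P_j$ is the kernel of a short operator on variables from $V\cup G$. Put
$$K(a)=\bigcap_jP_j,\qquad F=|1\rangle\langle1|_f,\qquad[\![a]\!]=\exists G.\,FK(a).$$
The size is $|a|=r+1$. We write $a\models b$ if $[\![a]\!]\subseteq[\![b]\!]$. An assertion on qubits is *$l$-local* if each constraint acts on at most $l$ qubits.

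An ordinary tuple of local subspaces is the case in which the flag is the only ghost and is unconstrained. Ghosts other than $f$ that occur in no constraint can be deleted, so we assume $|G|=O(|a|)$. Declaring variables $t$ to be ghosts gives an assertion $\exists t.a$ that denotes $\exists t.[\![a]\!]$.

### 4.2 Linear systems

We construct assertions through an intermediate notation.

**Definition 4.2.** A *system* has finitely many unknown vectors $x_j\in\mathcal H_{U_j}$, where the set of variables $U_j$ is the *type* of $x_j$. It has finitely many well-typed equations $\sum_lA_lx_{j_l}=0$. Each coefficient $A_l$ is a member of $\mathcal O$, or is $\langle0|_q$ or $|0\rangle_q$ for a qubit $q$. The *size* is the total number of terms. One unknown is the *output*, and its values over all solutions form the *value space*.

Applying a short operator costs $O(1)$ terms, since intermediate results can be named by new unknowns.

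**Lemma 4.3.** *Let a system have size $m$, output type $U\supseteq V$ and value space $X$. Then $\exists(U\setminus V).X$ is denoted by a flagged assertion of size $O(m+1)$. For the qubit alphabet this assertion is 3-local.*

*Proof.* Delete the parts of the system that are not connected to the output, as zero solves them. Name every term and every partial sum. This leaves $O(m)$ equations of the forms $y=Ax$, $y=x+x'$ and $x=0$, each with distinct unknowns.

Let $W$ be the union of all types. Each variable in $W\setminus U$ is a qubit that occurs in a bra or ket, so there are at most $m$ of them. Form the *padded system* by giving every unknown the type $W$ and replacing $\langle0|_q$ and $|0\rangle_q$ by $|0\rangle\langle0|_q$. Checking each form of equation shows that:

- a solution $(x_j)$ gives the padded solution $(x_j\otimes|0\rangle_{W\setminus U_j})$;
- a padded solution $(\tilde x_j)$ gives the solution $(\langle0|_{W\setminus U_j}\tilde x_j)$.

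Introduce a pointer qubit $c_x$ for each unknown $x$. The flag $f$ is the pointer of the output. Impose the following constraints.

| Source | Constraint: the kernel of |
|---|---|
| padded equation $y=Ax$ | $\langle10\rvert_{c_yc_x}\otimes I-\langle01\rvert_{c_yc_x}\otimes A$ |
| $y=x+x'$ | $(\langle100\rvert-\langle010\rvert-\langle001\rvert)_{c_yc_xc_{x'}}$ |
| $x=0$ | $\langle1\rvert_{c_x}$ |
| each pointer $q\ne f$ and each $q\in W\setminus U$ | $\langle11\rvert_{fq}$ |

Let $|e_j\rangle$ be the pointer state in which only the pointer of $x_j$ is $1$. If $(x_j)$ solves the system, then
$$\Psi=\sum_j|e_j\rangle\otimes x_j\otimes|0\rangle_{W\setminus U_j}$$
satisfies every constraint.

Conversely, suppose $\Psi$ satisfies the constraints. In each of the first three rows, apply $\langle0|$ to all the other pointers. This shows that the vectors $\langle e_j|\Psi$ solve the padded system, and so they determine a solution $(x_j)$. By the last row,
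$$F\Psi=|e_{\rm out}\rangle\otimes x_{\rm out}\otimes|0\rangle_{W\setminus U}.$$
Hence $FK=|e_{\rm out}\rangle\otimes X\otimes|0\rangle_{W\setminus U}$. Take the pointers and $W\setminus V$ as the ghosts. ∎

**Example 4.4.** The counterexample in [8] rests on the states $|\mathrm{GHZ}^\pm\rangle\propto|0^n\rangle\pm|1^n\rangle$, which local tuples cannot separate. With $X_q$ the NOT gate, the system
$$|1\rangle\langle1|_{q_j}x_0=0,\qquad x_j=X_{q_j}x_{j-1}\quad(1\le j\le n),\qquad y=x_0+x_n$$
with output $y$ has value space $\operatorname{span}|\mathrm{GHZ}^+\rangle$. So this line has a 3-local assertion of size $O(n)$.

The lemma also gives an assertion $a\vee b$ of size $O(|a|+|b|)$ for the join. Rename the ghosts apart, take unknowns $z_a\in K(a)$ and $z_b\in K(b)$ over all the variables, and output $F_az_a+F_bz_b$.

### 4.3 Strongest postconditions and invariants

A linear system adds the vectors that arrive along different paths, and they may cancel. We prevent this by running a conjugate copy of the program alongside the original.

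**Theorem 4.5.** *For every flow graph $\mathcal G$, node $u$ and flagged assertion $a$, there is a flagged assertion $\operatorname{sp}_u(\mathcal G,a)$ of size $O(|a|+|\mathcal G|)$ with*
$$[\![\operatorname{sp}_u(\mathcal G,a)]\!]=\operatorname{post}_u(\mathcal G,[\![a]\!]).$$
*For the qubit alphabet it is 3-local.*

*Proof.* Let $a$ have ghosts $G$ and constraints $\ker C_j$. Put $m=\max(1,|\mathcal G|)$. Take a second copy $V'\cup G'$ of the variables, and mark operators on it with a prime. Consider the following system, in which all unknowns have type $V\cup G\cup V'\cup G'$ and the output is $x_u$:
$$C_jz=0,\qquad\overline{C_j}{}'z=0,\qquad y=FF'z,$$
$$x_v=\delta_{v,\rm entry}\,y+\frac1{2m}\sum_{e:\,w\to v}\widehat E_e\,x_w\qquad\text{for each node }v.\tag{2}$$
Ignoring irrelevant isolated nodes, its size is $O(|a|+m)$.

The block operator on the right of (2) has norm at most $1/2$. So (2) has exactly one solution for each $y$, given by the Neumann series
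$$x_u=\sum_{\pi:\ \mathrm{entry}\to u}w_\pi\,(E_\pi\otimes\overline{E_\pi})\,y,\qquad w_\pi>0,\quad\sum_\pi w_\pi\le2.\tag{3}$$
Let $X$ be the value space, let $L=\exists(G\cup V'\cup G').X$, and let $R=\operatorname{post}_u(\mathcal G,[\![a]\!])$. By Lemma 4.3 it suffices to prove $L=R$.

The equations $C_jz=0$ give $y\in[\![a]\!]\otimes\mathcal H_{G\cup V'\cup G'}$. Hence every term of (3) lies in the closed subspace $R\otimes\mathcal H_{G\cup V'\cup G'}$. This proves $L\subseteq R$.

For the converse, let $\xi\in\mathcal H_V$ be orthogonal to $L$. Take $\Psi\in K(a)$ and put $\varphi=F\Psi$. The choice $z=\Psi\otimes\overline\Psi$ gives a solution with $y=\varphi\otimes\overline\varphi$. For a basis vector $g$ of $\mathcal H_G$, put $\eta=\xi\otimes g$. Since $\xi\perp L$,
$$0=\langle\eta\otimes\overline\eta\,|\,x_u\rangle=\sum_\pi w_\pi\,|\langle\eta|E_\pi\varphi\rangle|^2 .$$
So $\xi$ is orthogonal to $E_\pi\langle g|_G\varphi$ for every $\pi$. The vectors $\langle g|_G\varphi$ span a dense subset of $[\![a]\!]$, and each $E_\pi$ is bounded. Therefore $\xi\perp R$. ∎

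Over the general alphabet, the construction only copies operator symbols from the program and the precondition. The same assertion is thus the strongest invariant under every interpretation of the gates and guards, in every dimension. In the terminology of abstract interpretation, $\operatorname{sp}(S,\cdot)$ is an exact abstract transformer, computed without iteration or widening.

### 4.4 Closure properties on qubits

In this subsection all variables are qubits. Adding a fresh qubit $r$ to every type of a system replaces its value space $X$ by $X\otimes\mathcal H_r$, and does not change its size.

**Lemma 4.6.** *Given a system with value space $X$ and a qubit $q$ in its output type, $O(1)$ further terms give the value space $\exists q.X$. Consequently, for every assertion $a$, the subspace $[\![a]\!]$ is the value space of a system of size $O(|a|)$.*

*Proof.* Add a fresh qubit $r$ to every type, and apply $(\langle00|+\langle11|)_{qr}$ to the output. The new value space is $\langle0|_qX+\langle1|_qX=\exists q.X$. For the second statement, write down a system for $FK(a)$ and remove the ghosts one by one. ∎

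Let $\operatorname{wlp}(S,B)$ be the largest subspace $A$ with $\operatorname{post}(S,A)\subseteq B$. Consider the formulas
$$\phi::=a\mid\phi^\perp\mid\phi\wedge\phi\mid\phi\vee\phi\mid\exists q.\phi\mid\operatorname{post}(S,\phi)\mid\operatorname{wlp}(S,\phi),$$
each denoting a subspace of $\mathcal H_V$. In the length $|\phi|$, an assertion counts $|a|$, a program counts $|S|+n$, and a connective counts $1$.

**Theorem 4.7.** *Every formula $\phi$ is equivalent to a 3-local flagged assertion of size $O(|\phi|)$.*

*Proof.* We build a system whose value space is the subspace denoted by $\phi$, and apply Lemma 4.3 once at the end. Each step uses the systems of the immediate subformulas once, so the costs add.

*Assertions, meet and join.* Assertions are covered by Lemma 4.6. For a meet, equate the two outputs. For a join, add them.

*Orthocomplement.* Write the system as $Mx=0$ with output $Cx$. In finite dimension,
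$$(C\ker M)^\perp=\{y: M^\dagger z=C^\dagger y\text{ for some }z\}.$$
The adjoint of a coefficient is again a coefficient. So the right side is the value space of a system with one more term.

*Quantifier.* Rename $q$ to a fresh name throughout the system and remove it by Lemma 4.6. Then add $q$ to every type.

*Postcondition.* Let $V'$ and $V''$ be copies of $V$, and let $\Phi=\sum_s|s\rangle|s\rangle$ be the unnormalised maximally entangled vector. Its span is defined by $n$ two-qubit constraints. By Theorem 4.5 and Lemma 4.6, the subspace
$$\mathcal K=\operatorname{span}\{(E_\pi\otimes I)\Phi_{VV'}:\pi\text{ from entry to exit}\}$$
has a system of size $O(|S|+n)$.

Rename the system for the argument $A$ so that its output type is $V''$, keeping the internal variables of the two systems apart. Add $V''$ to all types of the first system and $V\cup V'$ to all types of the second. Equating the outputs gives the value space $\mathcal K\otimes A$. Now apply $\langle\Phi|_{V'V''}$, which costs $O(n)$ terms. This maps $(E\otimes I)\Phi\otimes\psi$ to $E\psi$, so the result is $\operatorname{post}(S,A)$.

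*Precondition.* We have $\operatorname{wlp}(S,B)=\operatorname{post}(S^\dagger,B^\perp)^\perp$, where $S^\dagger$ is the reversed graph with adjoint labels. ∎

**Corollary 4.8.** *Given $a$ and $b$, one can construct an ordinary tuple of $O(|a|+|b|)$ subspaces, each on at most three qubits, and a qubit $f$, such that $a\models b$ iff every state satisfying the tuple has $f$ in state $|0\rangle$.*

*Proof.* The entailment holds iff $(a\vee b)\wedge b^\perp$ denotes zero. An assertion $c$ for this formula denotes zero iff $FK(c)=0$. ∎

## 5 Program logics induced by flagged assertions

### 5.1 Hoare logic

We use the rules of [8], with $\operatorname{sp}$ as the abstract operator. In the tables, $e$ is a basic command and $P?$ abbreviates $\mathbf{assert}\ P[\bar q]$. *Relative completeness* means that every valid triple is derivable when all true entailments are available.

**Table 1. Rules for partial correctness.**
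$$\text{(Exp)}\ \ \{a\}\,e\,\{\operatorname{sp}(e,a)\}\qquad\text{(Seq)}\ \frac{\{a\}S_0\{c\}\quad\{c\}S_1\{b\}}{\{a\}S_0;S_1\{b\}}\qquad\text{(Imp)}\ \frac{a\models a'\quad\{a'\}S\{b'\}\quad b'\models b}{\{a\}S\{b\}}$$
$$\text{(Meas)}\ \frac{\{a\}P?;S_1\{b_1\}\quad\{a\}P^\perp?;S_0\{b_0\}}{\{a\}\,\mathbf{if}\ P\ \mathbf{then}\ S_1\ \mathbf{else}\ S_0\,\{b_0\vee b_1\}}\qquad\text{(While)}\ \frac{\{a\}P?;S\{a\}\quad\{a\}P^\perp?\{b\}}{\{a\}\,\mathbf{while}\ P\ \mathbf{do}\ S\,\{b\}}$$

**Theorem 5.1.** *Table 1 is sound and relatively complete for flagged assertions. Every valid triple $\{a\}S\{b\}$ has a derivation with $O(|S|)$ steps in which every assertion other than $b$ has size $O(|a|+|S|)$. For qubit programs, all assertions introduced are 3-local.*

*Proof.* Decomposing paths gives
$$\begin{aligned}\operatorname{post}(S_0;S_1,A)&=\operatorname{post}(S_1,\operatorname{post}(S_0,A)),\\\operatorname{post}(\mathbf{if}\ P\ \mathbf{then}\ S_1\ \mathbf{else}\ S_0,A)&=\operatorname{post}(P?;S_1,A)\vee\operatorname{post}(P^\perp?;S_0,A),\\\operatorname{post}(\mathbf{while}\ P\ \mathbf{do}\ S,A)&=\operatorname{post}\Big(P^\perp?,\ \bigvee_{j\ge0}\operatorname{post}((P?;S)^j,A)\Big).\end{aligned}\tag{4}$$
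Soundness follows from these identities, monotonicity and Theorem 4.5.

For completeness, put $a_u=\operatorname{sp}_u(S,a)$ for each node $u$. An edge $e$ from $u$ to $v$ extends every path that ends at $u$, so $\operatorname{sp}(e,a_u)\models a_v$. Thus (Exp) and (Imp) derive $\{a_u\}e\{a_v\}$.

By structural induction we derive $\{a_u\}S'\{a_v\}$ for each subprogram $S'$ that runs from $u$ to $v$. A sequence uses (Seq). A conditional uses (Seq), (Meas) and the entailment $a_v\vee a_v\models a_v$. A loop with head $w$ uses (Seq), then (While) with invariant $a_w$, and then $a_u\models a_w$. Each construct takes $O(1)$ steps.

Finally, $a\models a_{\rm entry}$, and validity says exactly that $a_{\rm exit}\models b$. ∎

Only the last entailment depends on the program being correct. The others hold by construction.

### 5.2 Incorrectness logic

The loop rule in [8] has infinitely many premises. Even on qubits, truncating it may leave exponentially many. We replace it by a quantum form of O'Hearn's backwards-variant rule [13].

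A *counter* $t$ is a fresh register on which programs act trivially. It comes with a flow graph $\mathrm{inc}_t$.

- In general, $t$ is a quantum integer. The graph is one edge carrying the shift $|i\rangle\mapsto|i+1\rangle$, which we add to $\mathcal O$.
- For qubit programs, $t$ consists of $2n$ qubits, read in binary. The graph has nodes $0,\dots,2n$ and an exit, and its entry is $0$. For $1\le j\le 2n$, node $j-1$ has an edge $|0\rangle\langle1|_{t_j}$ to node $j$ and an edge $|1\rangle\langle0|_{t_j}$ to the exit.

In both cases, each path from entry to exit sends $|i\rangle$ to $|i+1\rangle$ or to zero. Some path sends it to $|i+1\rangle$ whenever that basis vector exists.

**Table 2. Rules for incorrectness.** The rules (Exp-In), (Seq-In) and (Meas-In) are those of Table 1 with square brackets. The other two are
$$\text{(Imp-In)}\ \frac{a'\models a\quad[a']S[b']\quad b\models b'}{[a]S[b]}$$
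$$\text{(While-In)}\ \frac{[c]\,P?;S\,[c']\qquad c\models a\vee\operatorname{sp}(\mathrm{inc}_t,c')\qquad[\exists t.c]\,P^\perp?\,[b]}{[a]\,\mathbf{while}\ P\ \mathbf{do}\ S\,[b]}$$
where $t$ does not occur in the conclusion.

**Theorem 5.2.** *Table 2 is sound and relatively complete for flagged assertions. Every valid triple $[a]S[b]$ has a derivation with $O(|S|)$ steps in which every assertion other than $b$ has size $O(|a|+|S|(|S|+n))$. For qubit programs, all assertions introduced are 3-local.*

*Proof.* By (4), soundness needs an argument only for (While-In). Write
$$T=P?;S,\qquad A=[\![a]\!],\qquad A^*=\bigvee_{j\ge0}\operatorname{post}(T^j,A).$$
Let $C_i$ and $C_i'$ be the closures of $\langle i|_t[\![c]\!]$ and $\langle i|_t[\![c']\!]$. As $T$ does not act on $t$, the first premise gives $C_i'\subseteq\operatorname{post}(T,C_i)$. The second gives $C_0\subseteq A$ and $C_{i+1}\subseteq A\vee C_i'$. By induction $C_i\subseteq A^*$ for all $i$, so $[\![\exists t.c]\!]\subseteq A^*$. The third premise and (4) give the conclusion.

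For completeness, we show by induction on $S$ that
$$[\operatorname{sp}(\mathcal G,a)]\ S\ [\operatorname{sp}(\mathcal G;S,\,a)]\tag{5}$$
is derivable for every flow graph $\mathcal G$, which may involve counters. Basic commands, sequences and conditionals follow from their rules, (Imp-In) and (4).

For a loop with guarded body $T$, choose a fresh counter $t$ and put
$$a_0=\operatorname{sp}(\mathcal G,a),\quad\mathcal G'=\mathcal G;(T;\mathrm{inc}_t)^*,\quad c=\operatorname{sp}(\mathcal G',a),\quad c'=\operatorname{sp}(\mathcal G';T,\,a).$$
We apply (While-In) with precondition $a_0$. The first premise follows from the induction hypothesis. The second holds because a path through the star has either no iteration or a last one.

For the third premise, note that $[\![a_0]\!]$ leaves $t$ unconstrained. Hence
$$[\![c]\!]=\bigvee_{j\ge0}\operatorname{post}(T^j,[\![a_0]\!])\otimes\operatorname{post}(\mathrm{inc}_t^j,\mathcal H_t).$$
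With an integer counter, the second factor is never zero. With $2n$ counter qubits, it is nonzero for $j<4^n$. This range suffices: the spans of the path operators of $T^0,\dots,T^j$ grow strictly with $j$ until they stabilise, and they have dimension at most $4^n$. In both cases $[\![\exists t.c]\!]=\bigvee_j\operatorname{post}(T^j,[\![a_0]\!])$. So (Exp-In), (Imp-In) and (4) give the third premise, with the postcondition required in (5).

Now take $\mathcal G=\mathbf{skip}$ and finish with (Imp-In). Each construct uses $O(1)$ steps. Each level of the induction adds $O(|S|+n)$ edges to the graph, and there are $O(|S|)$ levels. Theorem 4.5 gives the size bound. ∎

### 5.3 Quantitative Hoare logic

A quantitative assertion is an *effect*, that is, an operator $0\sqsubseteq N\sqsubseteq I$ in the Löwner order. Put
$$\operatorname{wp}_u(S,N)=\sum_{\pi:\ u\to\mathrm{exit}}E_\pi^\dagger NE_\pi ,$$
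where the sum converges strongly. We omit $u$ when it is the entry. The triple $\{M\}S\{N\}$ is partially correct iff $M\sqsubseteq I-\operatorname{wp}(S,I-N)$, and totally correct iff $M\sqsubseteq\operatorname{wp}(S,N)$ [20].

Fix a quantum integer $h\notin V$. A flagged assertion $a$ over $V\cup\{h\}$ defines the effect
$$\langle a\rangle=\langle0|_h\,[\![a]\!]\,|0\rangle_h ,$$
where $[\![a]\!]$ is read as a projector. Its expectation in $\rho$ is the probability that $\rho\otimes|0\rangle\langle0|$ passes the test $[\![a]\!]$.

**Theorem 5.3.** *For every program $S$, node $u$ and assertion $a$ over $V\cup\{h\}$, there is an assertion $a_u$ of size $O(|a|+|S|)$ with $\langle a_u\rangle=\operatorname{wp}_u(S,\langle a\rangle)$.*

*Proof.* To each operator $E$ on an edge we assign an isometry $W_E$ on $\mathcal H_V\otimes\mathcal H_h$. Let $D_b|l\rangle=|2l+b\rangle$ for $b\in\{0,1\}$, and let $p$ be Cantor's pairing function, so that $p(0,0)=0$.

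- For a unitary $U$, including the identity, take $W_U=U^\dagger$.
- For a projector $P$, take $W_P=P\otimes D_0+P^\perp\otimes D_1$.
- For $E=|0\rangle\langle i|_q$, take $W_E|j\rangle_q|l\rangle_h=|i\rangle_q|p(j,l)\rangle_h$.

Direct calculation gives two properties. Distinct operators leaving the same node have isometries with orthogonal ranges. Also,
$$W_E^\dagger(\psi\otimes|0\rangle)=E\psi\otimes|0\rangle.\tag{6}$$
Add to $\mathcal O$ the operators $D_0$ and $D_1$, and the operator (1) for the third family. These do not depend on the program.

Reverse the graph of $S$ and replace each label $E$ by $W_E$. Let $a_u$ be the assertion that Theorem 4.5 gives at $u$, starting from $a$ at the old exit. For a path $\pi$ from $u$ to the exit with successive labels $E_1,\dots,E_r$, put $W_\pi=W_{E_1}\cdots W_{E_r}$. Then $[\![a_u]\!]=\bigvee_\pi W_\pi[\![a]\!]$.

The exit of $S$ has no outgoing edge, so no such path is a proper prefix of another. Two distinct paths therefore first differ at some node, and their isometries have orthogonal ranges. As projectors,
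$$[\![a_u]\!]=\sum_\pi W_\pi\,[\![a]\!]\,W_\pi^\dagger .$$
By (6), $W_\pi^\dagger(\psi\otimes|0\rangle)=E_\pi\psi\otimes|0\rangle$. Compressing to $h=0$ gives $\langle a_u\rangle=\sum_\pi E_\pi^\dagger\langle a\rangle E_\pi$. ∎

For qubit programs, the quantum integer can be avoided by representing an operator $N$ by its *graph*, the subspace $\{|0\rangle\psi+|1\rangle N\psi:\psi\in\mathcal H_V\}$ on $n+1$ qubits. By Lemma 4.3, the graph of a sum of $s$ local terms has an assertion of size $O(s)$.

**Theorem 5.4.** *Let $S$ be a qubit program, and let the graph of an effect $N$ have an assertion of size $s$. Then the graphs of $\operatorname{wp}_u(S,N)$ and $I-\operatorname{wp}_u(S,I-N)$ have 3-local assertions of size $O(s+|S|+n)$.*

*Proof.* Say that a system *computes* a linear map if the pairs of values of two chosen unknowns are exactly the input-output pairs of that map. By Lemmas 4.3 and 4.6, such systems and assertions for graphs convert into each other with linear overhead. Enlarging all types tensors the computed map with the identity. Passing from $N$ to $I-N$ costs $O(1)$ terms, so it suffices to treat $\operatorname{wp}_u$.

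Identify an operator $X$ with the vector $(X\otimes I)\Phi$. The map $\gamma\mapsto\gamma N$ on scalars is then computed in size $O(s+n)$. On tuples $x=(x_v)$ of operators indexed by the nodes, define
$$(Tx)_v=\sum_{e:\,v\to w}\sum_iE_{e,i}^\dagger\,x_w\,E_{e,i}.$$
Applying $T$ costs $O(|S|)$ terms. Let $b$ be the tuple with $\gamma N$ at the exit and zero elsewhere. The tuple we want is $x^*=\sum_jT^jb=(\gamma\operatorname{wp}_v(S,N))_v$.

The map $T$ is positive, and it sends the all-identity tuple to a tuple of effects. So its powers are bounded, and the space is the direct sum of the invariant subspaces $\ker(I-T)$ and $\operatorname{ran}(I-T)$. The vector $T^jx^*$ is the tail of a convergent series, so it tends to zero. Hence $x^*\in\operatorname{ran}(I-T)$. It follows that the equations
$$(I-T)x=b,\qquad x=(I-T)z$$
are solvable, and that every solution has $x=x^*$. No termination assumption is needed.

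We have now computed $\gamma\mapsto\gamma(\operatorname{wp}_u(S,N)\otimes I)\Phi_{VV'}$. Tensor this map with the identity on a third copy $V''$ and apply $\langle\Phi|_{V'V''}$. Finally, precompose with the map that moves the input from $V$ to $V''$. These steps cost $O(n)$ terms, and the result computes $\operatorname{wp}_u(S,N)$. ∎

Ying's sound system for partial correctness [20] has the axioms $\{I-\operatorname{wp}(e,I-N)\}\,e\,\{N\}$, which we also use for **assert**. It has (Seq), consequence for the Löwner order, and the rules
$$\frac{\{M_1\}S_1\{N\}\quad\{M_0\}S_0\{N\}}{\{PM_1P+P^\perp M_0P^\perp\}\,\mathbf{if}\ P\ \mathbf{then}\ S_1\ \mathbf{else}\ S_0\,\{N\}}\qquad\frac{\{M\}\,S\,\{PMP+P^\perp NP^\perp\}}{\{PMP+P^\perp NP^\perp\}\,\mathbf{while}\ P\ \mathbf{do}\ S\,\{N\}}.$$

**Corollary 5.5.** *This system is relatively complete for effects of the form $I-\langle a\rangle$, and on qubits for effects given by 3-local graph assertions. A valid triple whose postcondition has size $s$ has a derivation with $O(|S|)$ steps and intermediate assertions of size $O(s+|S|+n)$.*

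*Proof.* Annotate each node with $M_u=I-\operatorname{wp}_u(S,I-N)$. Theorems 5.3 and 5.4 give assertions of the stated size. Splitting paths at their first edge shows that $M_u$ is exactly the precondition prescribed by the axiom or rule at $u$. Structural induction derives $\{M_{\rm entry}\}S\{N\}$, and consequence finishes the derivation. ∎

## 6 Optimality of flagged assertions

Throughout this section, programs are qubit programs.

### 6.1 The flag, the locality and the size

Let $C$ be a unitary circuit and let $a$ denote $\operatorname{span}|0^n\rangle$. Both $\{a\}\,C;C^{-1}\,\{a\}$ and $[a]\,C;C^{-1}\,[a]$ are valid. In either logic, a sound use of the sequence and consequence rules requires an intermediate assertion that denotes exactly $\operatorname{span}C|0^n\rangle$. A complete language must therefore express all these lines.

**Theorem 6.1.**

1. *Suppose the flag is omitted, so that an assertion denotes $\exists G.K$, and suppose each constraint misses at least one program qubit. Then no assertion denotes $\operatorname{span}|\mathrm{GHZ}^+\rangle$, whatever the number and dimensions of the ghosts.*
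2. *No 2-local flagged assertion on qubits denotes the line of the graph state of the five-cycle.*
3. *For arbitrarily large $L$, some circuit of at most $L$ one- and two-qubit gates prepares a state whose line needs 3-local assertions of size $\Omega(L)$.*

*Proof.* (1) Such an assertion would have $K=|\mathrm{GHZ}^+\rangle\otimes K'$ with $K'\ne0$. A constraint that misses the program qubit $q$ is invariant under the Pauli operator $Z_q$. Since $Z_q|\mathrm{GHZ}^+\rangle=|\mathrm{GHZ}^-\rangle$ for every $q$, each constraint contains $|\mathrm{GHZ}^-\rangle\otimes K'$. So does $K$, a contradiction.

(2) Call a vector *thin* if its qubits can be placed at the leaves of a rooted binary tree so that, at every node, the Schmidt rank between the leaves below that node and the other leaves is at most two. Thinness is preserved by tensoring with a one-qubit vector, and by applying a linear map $\mathbb C^2\to\mathbb C^2\otimes\mathbb C^2$ to one qubit.

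**Claim 6.2.** *Let $K$ be an intersection of constraints on at most two qubits each. Let $F$ be a linear map defined on one qubit $q$, with $FK\ne0$. Then $F\Psi\ne0$ for some thin $\Psi\in K$.*

*Proof of the claim.* Use induction on the number of qubits. With at most two, every vector is thin. Otherwise, replace the constraints by the supports $K_{jl}$ of $K$ on all pairs of qubits. This does not change $K$.

Suppose some $K_{jl}$ has dimension at most two. It then lies in the range of an isometry $J:\mathbb C^2\to\mathcal H_{\{j,l\}}$. We have $K=JK'$, where the preimage $K'$ is defined by two-qubit constraints on fewer qubits. Apply the induction hypothesis, using $FJ$ if $q\in\{j,l\}$, and then apply $J$.

In the remaining case, each $K_{jl}$ is the kernel of a single bilinear form. Let $C_{jl}$ be its $2\times2$ matrix, which may be zero. Let $\varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. Every $x\in\mathbb C^2$ satisfies
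$$\varepsilon_{\beta\gamma}x_\delta=\varepsilon_{\delta\gamma}x_\beta+\varepsilon_{\beta\delta}x_\gamma .$$
Apply this to the index of qubit $j$. It shows that any vector annihilated by $C_{qj}$ and $C_{jl}$ is annihilated by the form $C_{qj}\varepsilon C_{jl}$ on the qubits $q,l$ [4]. Hence $C_{qj}\varepsilon C_{jl}$ is a multiple of $C_{ql}$.

Choose $v_q$ with $Fv_q\ne0$. Let $Q=\{j\ne q:v_q^{\mathsf T}C_{qj}\ne0\}$, and for $j\in Q$ put $v_j^{\mathsf T}=v_q^{\mathsf T}C_{qj}\varepsilon$. These vectors are nonzero and satisfy all constraints that involve $q$. For $j\in Q$ and $l\ne q,j$, the row $v_j^{\mathsf T}C_{jl}$ is a multiple of $v_q^{\mathsf T}C_{ql}$. It is therefore zero if $l\notin Q$, and it annihilates $v_l$ if $l\in Q$.

So all constraints that meet $Q\cup\{q\}$ hold, whatever the state of the other qubits. The constraints among those other qubits have a nonzero solution because $K\ne0$. By induction they have a nonzero thin solution. Tensoring it with $v_q$ and the $v_j$ proves the claim.

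Now suppose that a 2-local assertion denotes the line of a five-qubit state $\psi$. Apply the claim to the flag. Some basis slice $\langle g|_GF\Psi$ is nonzero, and so it is a multiple of $\psi$. A lowest node of the tree with at least two program qubits below it has exactly two. One-qubit maps do not increase Schmidt rank, so $\psi$ has Schmidt rank at most two across that pair.

For a graph state, the Schmidt rank across a cut is $2^r$, where $r$ is the binary rank of the adjacency matrix across the cut [11]. In the five-cycle, $r=2$ for every pair of vertices. This proves (2).

(3) Up to renaming ghosts, 3-local assertions with at most $s$ constraints on $n$ program qubits have finitely many incidence patterns. Each constraint ranges over Grassmannians of real dimension at most $32$. The denotation is a semialgebraic function of the constraints. So the lines denoted form a set of dimension at most $32s$, whereas all lines form a manifold of dimension $2^{n+1}-2$. Some line therefore needs $s=\Omega(2^n)$. Every $n$-qubit state can be prepared with $O(2^n)$ one- and two-qubit gates [15]. ∎

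### 6.2 Flagged assertions v.s. polynomial space

Call an assertion *rational* if its coefficients lie in $\mathbb Q(i)$. Call a family of subspaces $A_n\subseteq(\mathbb C^2)^{\otimes n}$ *space-explicit* if $A_n$ is the column space of a matrix $B_n$ over $\mathbb Z[i]$ with the following properties:

- the number of columns and the bit length of each entry are at most $2^{\operatorname{poly}(n)}$;
- any requested bit, including signs, can be computed in polynomial space with polynomial advice.

We use the fact that products, powers and characteristic polynomials of matrices over $\mathbb Z[i]$ are computable in space polylogarithmic in their size [2, 3]. The same holds for the rank of $B$, which can be read from the characteristic polynomial of $BB^\dagger$.

**Theorem 6.3.** *A family of subspaces has rational 3-local flagged assertions of polynomial bit length iff it is space-explicit. Entailment between rational 3-local flagged assertions is PSPACE-complete.*

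*Proof.* Given $a$, let $H$ be the sum of the projectors $P_j^\perp$, multiplied by a common denominator. Write its characteristic polynomial as $\tau^r\chi(\tau)$ with $\chi(0)\ne0$. Since $H$ is Hermitian, $\chi(H)$ is $\chi(0)$ times the projector onto $K(a)$. The vectors $\langle g|_GF\chi(H)|y\rangle$, over all basis vectors $g$ and $y$, therefore span $[\![a]\!]$. These matrices have exponential size, so their bits are computable in polynomial space from $a$. This proves one direction. Comparing ranks of the spanning matrices decides entailment in polynomial space.

Conversely, write the entries of $B_n$ as
$$(B_n)_{xy}=\sum_l\sum_{\sigma=0}^{3}2^l\,i^\sigma\,\beta(x,y,l,\sigma),$$
where $\beta$ is a Boolean function computable in polynomial space with advice. A while-program of polynomial size can measure registers $x,y,l,\sigma$, simulate the machine for $\beta$ on initialised work qubits, and assert that it accepts. NOT gates and one-qubit tests suffice for this.

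Take the postcondition of this program from the full space, and quantify away the work qubits. The result is the span $D$ of the basis vectors with $\beta=1$. By Theorem 4.7 and Lemma 4.6, both $D$ and $D^\perp$ have rational systems of polynomial size. The equations $w=w_1+w_2$, $w_1\in D$, $w_2\in D^\perp$ then compute the projector onto $D$.

Let $\psi$ be a free unknown on register $y$. Tensor it with the product vectors $\sum_x|x\rangle$, $\sum_\sigma i^\sigma|\sigma\rangle$ and $|0\rangle_l$, and call the result $v$. Let $R$ be the shift on register $l$ that sends the last basis vector to zero. As in Sec. 5.2, it is a sum of polynomially many products of one-qubit matrices. The equation $w-2Rw=v$ has a unique solution, which is $v$ with $|0\rangle_l$ replaced by $\sum_l2^l|l\rangle$.

Project $w$ onto $D$, and apply $\langle0|+\langle1|$ to every qubit of $y$, $l$ and $\sigma$. The result is $B_n\psi$. Thus $A_n$ is the value space of a rational system of polynomial bit length, and Lemma 4.3 applies.

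For hardness, simulate a halting polynomial-space machine on a given input by a Boolean while-program $S$, as above. The machine rejects iff $\{a\}S\{b\}$ is valid, where $a$ says that all qubits are $0$ and $b$ says that the answer qubit is $0$. This is the entailment $\operatorname{sp}(S,a)\models b$, which is constructed in polynomial time. ∎

Thus any notation for subspaces that can be evaluated in polynomial space, in the sense above, translates into flagged assertions with polynomial overhead.

If all constraints are diagonal in the computational basis, a flagged assertion is an existentially quantified Boolean formula. Such assertions are unlikely to give short proofs even for classical programs.

**Corollary 6.4.** *If every valid triple $\{a\}S\{b\}$, with $S$ a Boolean while-program and $a,b$ conjunctions of literals, has an inductive annotation by existentially quantified Boolean formulas of polynomial size, then $\mathrm{PSPACE}=\Sigma_3^p$.*

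*Proof.* Validity of these triples is PSPACE-hard, by the preceding proof. One can guess the annotation and check all its entailments, each of which is a $\Pi_2^p$ statement. ∎

## 7 Conclusion

Tuples of local subspaces become a complete assertion language for quantum while-programs once ghosts and one post-selected flag are allowed. Strongest invariants and quantitative weakest preconditions then have linear size, for arbitrary gates and dimensions. Hoare logic, incorrectness logic and quantitative Hoare logic all have derivations of polynomial size. On qubits, three-local constraints suffice, and neither the flag, the locality nor the linear bound can be improved.

Closure under meet and orthocomplement was proved here only for qubits. In infinite dimension, value spaces need not be closed, and we leave open whether nesting these operations gives a strict hierarchy. It would also be useful to find efficiently checkable entailment rules that cover the flagged assertions arising from practical algorithms.
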